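\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
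\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Integral canonical models and singular test schemes]{Integral canonical models and the extension property over singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral canonical model of a Shimura variety of abelian type has Milne's extension property for all normal schemes on which a certain fractional power of $p$ splits off from the absolute integral closure. For arithmetic surfaces the power is optimal. As an application, for an $n$-dimensional Shimura variety and $p\geq n/2+3$, the extension property holds for every flat scheme of finite type, of any dimension, whose special fiber is Gorenstein and $F$-rational.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(G,X)$ be a Shimura datum of abelian type with reflex field $E$, let $K_p\subset G(\Q_p)$ be hyperspecial, and set $\co=\co_{E,(v)}$ for a place $v\vert p$. By Kisin~\cite{Kis}, and Kim and Madapusi Pera~\cite{KMP} when $p=2$, the prime-to-$p$ tower $\Sh_{K_p}$ has an integral canonical model $\cS_{K_p}$ over $\co$. The word `canonical' refers to the extension property of Milne~\cite{Mil}: a map $S_E\to\Sh_{K_p}$ extends to $S\to\cS_{K_p}$ whenever the test scheme $S$ is regular and formally smooth over $\co$. The purpose of this note is to prove the extension property for singular test schemes.

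By a \textbf{test ring} we mean a complete normal Noetherian local domain $R$ of characteristic $0$ whose residue field is algebraically closed of characteristic $p$. Let $R^+$ be its integral closure in an algebraic closure of its fraction field. Call $b\in R^+$ \textbf{split} if some $R$-linear map $R^+\to R$ sends $b$ to $1$.

\begin{introthm}\label{thm:main}
Let $n$ be the dimension of the Shimura variety, and let $S$ be a flat $\co$-scheme. Suppose that each local ring of $S$ of residue characteristic $p$ has a flat local homomorphism to a test ring $R$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $p^{r/(p-1)}$ is split, where $r=\bigl\lceil\frac12\min(\dim R,\,n+2)\bigr\rceil$.
\item[(b)] There is a real valuation $w$ of $R^+$, centered at the maximal ideal, such that every $b\in R^+$ with $w(b)<w(p)/(p-1)$ is split.
\end{enumerate}
Then every map $S_E\to\Sh_{K_p}$ over $E$ extends uniquely to a map $S\to\cS_{K_p}$.
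\end{introthm}

A regular test ring with maximal ideal $\fm$ satisfies (b) if $p\notin\fm^p$. So the theorem contains the extension property of~\cite[Theorem 3.10]{KMP}, also for $p=2$. Condition (a) is a mixed characteristic analogue of asking that the pair $(S,\frac{r}{p-1}\operatorname{div}(p))$ be log terminal. When $\dim R=2$, the exponent is $1/(p-1)$, and no smaller exponent works. In higher dimension we do not know if the factor $r$ is needed; see Remark~\ref{rem:sharp}.

One can often verify (a) on the special fiber alone:

\begin{introthm}\label{thm:frational}
Let $\co\subset\co'$ be an extension of discrete valuation rings, where $\co'$ has perfect residue field and absolute ramification index $e$. Let $S$ be a flat $\co'$-scheme of finite type whose special fiber is Gorenstein and $F$-rational. If
\[
e\cdot\bigl\lceil\tfrac12\min(\dim S,\,n+2)\bigr\rceil<p-1,
\]
then every map $S_E\to\Sh_{K_p}$ extends to $S\to\cS_{K_p}$. For $e=1$ the inequality holds when $\dim S\leq 2p-4$, and it holds for all $S$ when $n\leq 2p-6$.
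\end{introthm}

For instance, when $e=1$, there is no condition on $\dim S$ for Siegel threefolds if $p\geq5$, nor for the $19$-dimensional Shimura varieties attached to K3 surfaces if $p\geq 13$.

Behind these statements is a N\'eron--Ogg--Shafarevich criterion for abelian schemes over normal bases, Theorem~\ref{thm:abelian}. In characteristic $0$ such a criterion is due to Grothendieck~\cite{Gro}. In mixed characteristic it fails even over some regular bases, by an example of Raynaud and Gabber~\cite[\S6]{dJO}. The closest earlier results are those of Vasiu--Zink~\cite{VZ} and Gabber--Vasiu~\cite{GV}, who prove it for a large class of regular schemes. Their class includes some regular schemes that Theorem~\ref{thm:main} does not reach, but their arguments depend on regularity. Bakker, Shankar and Tsimerman~\cite{BST} treat smooth test schemes for all Shimura varieties at large primes. Madapusi and Youcis~\cite{MY} prove a mapping property for all normal flat excellent test schemes, in which an extension of the $p$-adic realization over the special fiber is part of the hypothesis. No such hypothesis is made here.

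We do not use a classification of $p$-divisible groups over $R$. An abelian scheme that fails to extend over $R$ extends over a blow-up, and on the closed fiber it gives a non-constant family of lattices in a single isocrystal. Using linear forms on $R^+$, we show that, modulo the non-split elements, the Tate module belongs to the $p$-divisible group of the \emph{intersection} of these lattices. A period computation then shows that $(\zeta_p-1)^r$ is not split. The essential input is Bhatt's work on $R^+$~\cite{Bha}. We also use universal covers of $p$-divisible groups as in Scholze--Weinstein~\cite{SW}. The role of $\zeta_p-1$ was suggested by the theorem of Faltings and Fargues that it kills the cohomology of the integral Hodge--Tate sequence~\cite{Far}.

Notation: Throughout, $R$ is a test ring of dimension $d$, with maximal ideal $\fm$, residue field $k$ and fraction field $F$. It is an algebra over $W=W(k)$. The ring $R^+\subset\overline F$ is local with residue field $k$. For an integral scheme $Y$ whose function field is a finite extension of $F$ in $\overline F$, we write $Y^+$ for its normalization in $\overline F$. A bar over an ideal denotes integral closure in $R^+$. We fix a compatible system $\epsilon=(1,\zeta_p,\zeta_{p^2},\ldots)$ of primitive roots of unity in $R^+$, and view it also as a homomorphism $\Q_p/\Z_p\to\mu_{p^\infty}$.

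\section{Bhatt's theorems and split elements}

\subsection{}
A \textbf{valuation} will always be a real valuation $w$ of $\overline F$ that is non-negative on $R^+$, positive on its maximal ideal, and satisfies $w(p)=1$. Let $C_w$ be the completion of $\overline F$ at $w$, and $\co_w$ its valuation ring. Call an ideal $\fb\subsetneq R^+$ \textbf{open} if it is finitely generated and contains a power of $\fm$. Such an ideal comes from an ideal of finite colength in a finite extension of $R$, and the Rees valuations of the latter show that
\[
\overline{\fb}=\{x\in R^+:\ w(x)\geq w(\fb)\text{ for all valuations }w\}.
\]

The elements of $R^+$ that are not split form the ideal
\[
\fa=\fa(R)=\{b\in R^+:\ \Psi(b)\in\fm\text{ for all }\Psi\in\Hom_R(R^+,R)\},
\]
which contains $\fm R^+$. Ideals of this kind are used to define the perfectoid signature~\cite{CLMST}. Since $\zeta_p-1$ is a unit multiple of $p^{1/(p-1)}$, condition (a) says that $(\zeta_p-1)^r\notin\fa$.

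\begin{theorem}[{Bhatt~\cite[\S3 and \S5]{Bha}}]\label{thm:bhatt}
Let $R'\subset R^+$ be a finite extension of $R$.
\begin{enumerate}
\item Every system of parameters of $R'$ is a regular sequence on the $\fm$-adic completion of $R^+$.
\item If $Y$ is integral, and proper and birational over $\Spec R'$, then $R^+/p\to R\Gamma(Y^+,\co_{Y^+}/p)$ is an isomorphism.
\end{enumerate}
\end{theorem}

The first part of the next lemma is a Brian\c{c}on--Skoda theorem of the type proved by Heitmann~\cite{Hei}. The proof follows the method of Ma, McDonald, R.G.\ and Schwede~\cite{MMRS}.

\begin{lemma}\label{lem:BS}
Let $J\subset R'$ be an ideal that has $\nu$ generators and contains a power of $p$. Let $Y\to\Spec R'$ be as above, and suppose that it is an isomorphism over $R'[p^{-1}]$ and that $J\co_Y$ is invertible. Then, for $m\geq1$:
\begin{enumerate}
\item $H^0(Y^+,J^{m+\nu-1}\co_{Y^+})\subset J^mR^+$. In particular, $\overline{J^{m+\nu-1}}\subset J^mR^+$.
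\item The image of $H^0(Y^+,\co_{Y^+}/J^{m+\nu-1})$ in $H^0(Y^+,\co_{Y^+}/J^m)$ equals the image of $R^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cohomology of the cone of $R^+\to R\Gamma(Y^+,\co_{Y^+})$ is $p$-power torsion, and $p$ acts invertibly on it by Theorem~\ref{thm:bhatt}. Thus $R\Gamma(Y^+,\co_{Y^+})=R^+$.

Let $L_\bullet$ be the Eagon--Northcott resolution of $\Z[T_1,\ldots,T_\nu]/(T_1,\ldots,T_\nu)^m$. It has length $\nu$, and $L_i$ is free on generators of degree $m+i-1$ for $i\geq 1$. It gives an exact sequence of vector bundles
\[
0\to\co^{\beta_\nu}\to\co(1)^{\beta_{\nu-1}}\to\cdots\to\co(\nu-1)^{\beta_1}\to\co(m+\nu-1)\to0
\]
on $\mathbb P^{\nu-1}_\Z$. The generators of $J$ define a map $Y^+\to\mathbb P^{\nu-1}$ under which $\co(1)$ pulls back to $J\co_{Y^+}$. The sequence pulls back to an acyclic subcomplex of $L_\bullet\otimes_{\Z[T]}\co_{Y^+}$, and the quotient complex has $\co_{Y^+}/J^{m+\nu-1}$ in degree $0$. So we have maps
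\[
\co_{Y^+}\to\co_{Y^+}/J^{m+\nu-1}\to L_\bullet\otimes\co_{Y^+}\to\co_{Y^+}/J^m
\]
in the derived category, whose compositions are the natural ones. The degree $0$ hypercohomology of the third term is $H_0(L_\bullet\otimes R^+)=R^+/J^mR^+$. Both assertions follow; for the last claim in (1), take $Y$ to be the blow-up of $J$.
\end{proof}

\begin{lemma}\label{lem:quasietale}
If $R_1\subset R^+$ is normal, finite over $R$, and \'etale over $R$ in codimension $1$, then $\fa(R_1)\subset\fa(R)$.
\end{lemma}
\begin{proof}
We have $\Hom_R(R_1,R)=R_1\cdot\Tr$, since both sides are reflexive and they agree in codimension $1$. So every $\Psi\in\Hom_R(R^+,R)$ is of the form $\Tr\circ\Psi_1$ with $\Psi_1\in\Hom_{R_1}(R^+,R_1)$. As $R^+$ is local, $\Tr$ carries the maximal ideal of $R_1$ into $\fm$.
\end{proof}

\begin{lemma}\label{lem:gorenstein}
Suppose that $R$ is Gorenstein. Let $\underline x$ be a system of parameters, and let $u\in R$ generate the socle of $R/(\underline x)$. Then $b\in R^+$ is split if and only if $bu\notin(\underline x)R^+$.
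\end{lemma}
\begin{proof}
The injective hull of $k$ is $I=\varinjlim_jR/(x_1^j,\ldots,x_d^j)$. By Matlis duality, $b$ is split exactly when the map $I\to I\otimes_RR^+$ given by $b$ is injective, that is, non-zero on the socle. The transition maps in $\varinjlim_jR^+/(x_1^j,\ldots,x_d^j)$ are injective by Theorem~\ref{thm:bhatt}, so this means $bu\notin(\underline x)R^+$.
\end{proof}

In particular, $\fa=\fm R^+$ when $R$ is regular. If also $p\notin\fm^p$, then condition (b) holds for any extension of the $\fm$-adic order valuation.

\section{A relation between periods}

A $p$-divisible group over $k$ is the product of its \'etale, multiplicative and local-local parts. In this section we prove:

\begin{proposition}\label{prop:periods}
Let $\iota:H^-\to H^+$ be an isogeny of $p$-divisible groups of height $h$ over $k$ that is not an isomorphism on the local-local parts. Let $\fb\subset R^+$ be an open ideal containing $p$. Suppose that over $\Lambda=R^+/\fb$ we have homomorphisms
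\[
(\Q_p/\Z_p)^h\xrightarrow{\ \gamma\ }H^-_\Lambda\xrightarrow{\ \iota\ }H^+_\Lambda\xrightarrow{\ \chi\ }(\mu_{p^\infty})^h
\]
whose composition is $\epsilon$ times the identity matrix. Then:
\begin{enumerate}
\item $w(\fb)<1/(p-1)$ for every valuation $w$.
\item $\zeta_p-1\in\fb+\overline{\fb^2}$.
\end{enumerate}
\end{proposition}

\subsection{}
We first construct a ring in which to compute. Let $B=\varprojlim_{x\mapsto x^p}R^+/p$. This is a perfect local ring with residue field $k$; write $\fm_B$ for its maximal ideal. Each valuation $w$ induces one on $B$, through the map $B\to\co_w^\flat$. Choose generators $b_1=p,b_2,\ldots,b_s$ of $\fb$, and elements $b_j^\flat\in B$ given by compatible $p$-power roots of them. Then $\Lambda=B/(b_1^\flat,\ldots,b_s^\flat)$. The ring $\Acris(\Lambda)$ is the $p$-adic completion of the divided power envelope of $W(B)\to\Lambda$, and this envelope is generated over $W(B)$ by the divided powers of the $[b_j^\flat]$.

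Set
\[
\fc=\{x\in B:\ w(x)\geq 2p\,w(\fb)\text{ for all }w\},\qquad
D=W(B)\big/\bigl\{\textstyle\sum_ip^i[x_i]:\ x_i\in\fc\bigr\}.
\]
If $\varpi_w\in\co_w^\flat$ has valuation $2p\,w(\fb)$, then $D$ is the image of $W(B)$ in the product of the rings $D_w=W(\co_w^\flat)/[\varpi_w]$. The rings $D$ and $D_w$ are $p$-torsion free and $p$-adically complete, and $D/pD=B/\fc$.

Let $\fd\subset D$ be the ideal generated by the $[b_j^\flat]^p$. Then $\fd^2=0$, so
\[
D'=D+p^{-1}\fd\subset D[p^{-1}]
\]
is a $p$-adically complete subring. It contains $[b_j^\flat]^m/m!$ for every $m$, since this element vanishes for $m\geq2p$, and $p^2\nmid m!$ for $m<2p$. We therefore have a ring homomorphism
\[
\Acris(\Lambda)\to D'.
\]
The same construction gives compatible maps $\Acris(\co_w/\fb\co_w)\to D_w[p^{-1}]$.

Let $\fn$ be the kernel of $D\to W$. This map extends to $D'$, with kernel $\fn'=\fn+p^{-1}\fd$, and we have
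\begin{equation}\label{eqn:square}
p\,\fn'^{\,2}\subset pD+\fn\fd.
\end{equation}

\subsection{}
View $\epsilon$ as an element of $B$, and write $\epsilon=\mathrm{AH}(\pi)$, where $\mathrm{AH}$ is the Artin--Hasse exponential. Then $\pi$ is a unit multiple of $\epsilon-1$, so $w(\pi)=p/(p-1)>w(\fb)$ for all $w$, and $[\pi]^{p^2}=0$ in $D$. Since $[\epsilon]$ is the $p$-adic limit of the elements $\mathrm{AH}([\pi^{1/p^m}])^{p^m}$, the image in $D'$ of $t=\log[\epsilon]\in\Acris(\Lambda)$ is
\begin{equation}\label{eqn:log}
t=p^{-1}[\pi^p]+[\pi]+p[\pi^{1/p}]+p^2[\pi^{1/p^2}]+\cdots.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:periods}]
Choose bases of the covariant Dieudonn\'e modules of $H^\pm$ adapted to their decompositions into three parts. Then $\iota$ is a block diagonal matrix over $W$. Evaluating Dieudonn\'e crystals~\cite{BBM} on $\Acris(\Lambda)$, we get from $\gamma$ and $\chi$ two $h\times h$ matrices $P$ and $Q$ over $\Acris(\Lambda)$. With a suitable choice of sign, the homomorphism $\epsilon$ induces multiplication by $t$~\cite[\S4.2]{SW}. We claim that
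\begin{equation}\label{eqn:PQ}
PQ=t\,\iota^{-1}\quad\text{over }D[p^{-1}].
\end{equation}
It is enough to check this in each $D_w[p^{-1}]$. By rigidity~\cite[\S1.1]{Kat}, the reductions of $\gamma$ and $\chi$ over $\co_w/\fb\co_w$ lift uniquely to homomorphisms up to isogeny over $\co_w/p$, and the lifts satisfy the same relation. So $P$ and $Q$ come from matrices over Fontaine's ring $\Acris(\co_w/p)[p^{-1}]$ that satisfy $Q\iota P=t$. This ring is a domain in which $t\neq0$, and the matrices are square. Hence $PQ=t\iota^{-1}$ there, which proves the claim.

By hypothesis, the local-local block of $\iota^{-1}$ has an entry, say in position $(a,b)$, that does not lie in $W$. Over $k$, a local-local group receives no non-zero map from $\Q_p/\Z_p$ and admits none to $\mu_{p^\infty}$. So the $a$-th row of $P$ and the $b$-th column of $Q$ vanish in $\Acris(k)=W$, and their images in $D'$ have entries in $\fn'$. Now~\eqref{eqn:PQ} and~\eqref{eqn:square} give
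\[
t\in p\,\fn'^{\,2}\subset pD+\fn\fd.
\]
In particular $t\in D$. By~\eqref{eqn:log} this forces $\pi^p\in\fc$, so that $[\pi^p]=0$ in $D$. Reducing~\eqref{eqn:log} modulo $p$, we find that $\pi\in\sum_j\fm_B\,(b_j^\flat)^p+\fc$. Taking $p$-th roots,
\[
\pi^{1/p}=\sum_jz_jb_j^\flat+z,\qquad z_j\in\fm_B,\qquad w(z)\geq2w(\fb)\text{ for all }w.
\]
Every term on the right has valuation greater than $w(\fb)$, and $w(\pi^{1/p})=1/(p-1)$. This proves (1).

The image of $\pi^{1/p}$ in $R^+/p$ is a unit multiple of $\zeta_p-1$. The image of $z$ has a lift $z'\in R^+$ that is congruent to $z^\sharp$ modulo $p^2$, and then $w(z')\geq\min(w(z),2)\geq 2w(\fb)$ for all $w$. This proves (2).
\end{proof}

\section{Extending abelian schemes}

\subsection{}
Let $A$ be a polarized abelian scheme over $R[p^{-1}]$ whose $\ell$-adic Tate module is constant, for some prime $\ell\neq p$. A trivialization of $T_\ell A$ gives a map from $\Spec R[p^{-1}]$ to a moduli scheme $\cA$ over $W$ of polarized abelian varieties with level $\ell^2$ structure. Let $F_0\subset F$ be the residue field of $\cA$ at the image of the generic point. In this section, $n$ is any upper bound for the transcendence degree of $F_0$ over $W[p^{-1}]$, and $r=\lceil\frac12\min(d,n+2)\rceil$.

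\begin{theorem}\label{thm:abelian}
Suppose that $A$ does not extend to an abelian scheme over $R$. Then $(\zeta_p-1)^r\in\fa$, and for every valuation $w$ there is $b\in\fa$ with $w(b)<1/(p-1)$.
\end{theorem}

The rest of the section is the proof. We may assume that $\fa\neq R^+$.

\subsection{}\label{subsec:Y}
The closure of the graph of $\Spec R[p^{-1}]\to\cA$ in $\cA_R$ is proper over $R$, by the valuative criterion and the criterion of N\'eron--Ogg--Shafarevich. By~\cite[5.7.12]{RG}, it is dominated by the blow-up of an ideal $J'\subset R$ that contains a power of $p$. Set $J=\fm J'$, and let $Y$ be the normalized blow-up of $J$. Then $\fm\co_Y$ is invertible, and $A$ extends to a polarized abelian scheme over $Y$ with constant $\ell$-adic Tate module. We call it $A$ again, and set $\cG=A[p^\infty]$.

For $N\geq1$, let $Y_N\subset Y$ and $Y^+_N\subset Y^+$ be the closed subschemes defined by $\fm^N$. Let $Y_0$ be the reduced closed fiber of $Y$. It is connected, since $R$ is normal. Fix a point of $Y_0(k)$, and let $A_0$ be the fiber of $A$ there.

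\begin{lemma}\label{lem:isogeny}
There is an isogeny $u:A_0\times Y_0\to A\vert_{Y_0}$.
\end{lemma}
\begin{proof}
Let $Z$ be the normalization of an irreducible component of $Y_0$. All $\ell$-power torsion points of $A$ are rational over $k(Z)$. By the Lang--N\'eron theorem, $A_{k(Z)}$ is then isogenous to its $k(Z)/k$-trace, and the isogeny extends over $Z$ by normality; this argument is Grothendieck's~\cite{Gro}. As $Y_0$ is connected, it follows that for every $Z$ there is a quasi-isogeny $A_0\times Z\to A_Z$ that respects the trivializations of the rational $\ell$-adic Tate modules. Multiply these by a common integer to get isogenies.

They define maps from the schemes $Z$ to the scheme $\underline{\Hom}(A_0\times Y_0,A\vert_{Y_0})$, which is separated and unramified over $Y_0$. The union of their images, with its reduced structure, is proper and unramified over $Y_0$. It maps bijectively to $Y_0$ on $k$-points, because a homomorphism is determined by its effect on $\ell$-adic Tate modules. So it is isomorphic to $Y_0$, and this gives $u$.
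\end{proof}

\subsection{}
Choose a lift $H$ of $A_0[p^\infty]$ to a $p$-divisible group over $W$. By rigidity, $u$ lifts to a compatible system of quasi-isogenies $\rho:H_{Y_N}\to\cG_{Y_N}$. Let $M$ be the covariant Dieudonn\'e module of $H_k$. For $y\in Y_0(k)$, use $\rho_y$ to identify the Dieudonn\'e module of $\cG_y$ with a lattice $M_y\subset M[p^{-1}]$. These lattices contain $M$ with constant colength, so
\[
M^-=\bigcap_yM_y,\qquad M^+=\sum_yM_y
\]
are the Dieudonn\'e modules of $p$-divisible groups $H^-$ and $H^+$ over $k$. They come with quasi-isogenies from $H_k$, and with an isogeny $\iota:H^-\to H^+$.

\begin{lemma}\label{lem:nonconstant}
The isogeny $\iota$ is not an isomorphism on the local-local parts.
\end{lemma}
\begin{proof}
The kernel of $u$ is a finite flat subgroup of $A_0[m]\times Y_0$ for some $m$. Its intersection with each connected component of $A_0[m]\times Y_0$ has constant degree over $Y_0$. So the \'etale part of $\ker u_y$ is independent of $y$. By Cartier duality, so is the multiplicative part. If the lemma were false, $\ker u_y$ would therefore be independent of $y$. The pullback of the polarization along $u_y$, and the map that $u_y$ induces on $\ell$-adic Tate modules, are also independent of $y$. Hence $Y_0$ would map to a single point of $\cA$, and $Y$ would map into an affine neighborhood of that point. Since $H^0(Y,\co_Y)=R$, the abelian scheme $A$ would extend over $R$.
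\end{proof}

\subsection{}\label{subsec:cover}
For a quasi-compact $W$-scheme $T$ on which $p$ is nilpotent, set
\[
\widetilde H(T)=\Hom_T(\Q_p/\Z_p,H)[p^{-1}]=\varprojlim_{p}H(T).
\]
This group is unchanged by quasi-isogenies and by nilpotent thickenings. The kernel of the projection $\widetilde H(T)\to H(T)$ is $\Hom_T(\Q_p/\Z_p,H)$.

Let $\gamma\in T_p(A_{\overline F})$. As $Y^+$ is normal, $\gamma$ extends to a homomorphism $\Q_p/\Z_p\to\cG$ over $Y^+$. So we get compatible elements $\tilde\gamma=\rho^{-1}\gamma\in\widetilde H(Y_N^+)$. Let $\Lambda_N$ be the image of $R^+$ in $H^0(Y_N^+,\co_{Y_N^+})$. The functor $\Hom(\Q_p/\Z_p,H)$ is represented by an affine scheme. So Lemma~\ref{lem:BS}(2), applied to the ideal $\fm$, shows that $\tilde\gamma\in\widetilde H(\Lambda_N)$ for every $N$. By Lemma~\ref{lem:BS}(1), each $R^+/\fm^jR^+$ is a quotient of $\Lambda_N$ for large $N$. We can therefore evaluate $\tilde\gamma$ in any $R^+$-algebra in which $\fm$ is nilpotent. If $p=0$ in that algebra, we can also view $\tilde\gamma$ as a point of $\widetilde{H}^-$.

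The following is the key step.

\begin{proposition}\label{prop:key}
The image of $\tilde\gamma$ in $H^-(R^+/\fa)$ is zero.
\end{proposition}
\begin{proof}
Choose $\nu$ non-zero generators of $J$. For each such generator $a$, let $C$ be the normalization of $R[J/a]$; the schemes $\Spec C$ cover $Y$. Extend each $\Psi\in\Hom_R(R^+,R)$ to an $F$-linear map $\overline F\to F$. If $z\in C^+$, then for large $m$ we have $a^mz\in\overline{J^m}\subset J^{m-\nu+1}R^+$, by Lemma~\ref{lem:BS}. Thus
\begin{equation}\label{eqn:poles}
\Psi(C^+)\subset a^{1-\nu}C\quad\text{for every }\Psi.
\end{equation}
The minimal primes $\fq$ of $\fm C$ have height $1$. Fix $N$ so large that $R^+/\fm R^+$ is a quotient of $\Lambda_N$, and that $\fm^Na^{1-\nu}\subset\fq C_\fq$ for all the finitely many pairs $(a,\fq)$.

Choose $i$ such that $p^i\rho$ is an isogeny over $Y_N$. Its kernel $\cK$ is a closed subgroup of $H[p^j]_{Y_N}$ for some $j$. Let $x\in H(\Lambda_N)$ be the image of $p^{-i}\tilde\gamma$. Since $\gamma$ is a homomorphism, $x$ lies in $\cK(Y_N^+)$. In particular it lies in $H[p^j](\Lambda_N)$. Let $\cK_0\subset H_k[p^j]$ be the scheme-theoretic intersection of the fibers $\cK_y$, for $y\in Y_0(k)$. By Dieudonn\'e theory, $p^i$ times the quasi-isogeny $H_k\to H^-$ is the quotient map by $\cK_0$. So we have to show that $x$ factors through $\cK_0$ modulo $\fa$.

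Write $H[p^j]=\Spec\mathscr B$, where $\mathscr B$ is finite and free over $W$. Lift $x^*:\mathscr B\to\Lambda_N$ to a $W$-linear map $\delta:\mathscr B\to R^+$. For $\Psi\in\Hom_R(R^+,R)$, let
\[
\lambda_\Psi:\mathscr B\otimes_Wk\to k
\]
be the reduction of $\Psi\circ\delta$ modulo $\fm$. We claim that $\lambda_\Psi$ kills the ideal of $\cK_y$, for every $y\in Y_0(k)$.

Suppose that $y\in\Spec C$, and let $\bar f$ be in the ideal of $\cK_y$. Lift it to an element $\sum_\alpha f_\alpha\otimes c_\alpha\in\mathscr B\otimes_WC$ whose reduction modulo $\fm^N$ is in the ideal of $\cK$. As $x\in\cK(Y_N^+)$, we have $\sum_\alpha c_\alpha\delta(f_\alpha)\in\fm^NC^+$. By~\eqref{eqn:poles},
\[
\sum_\alpha c_\alpha\Psi(\delta(f_\alpha))\in C\cap\fm^Na^{1-\nu}C.
\]
By the choice of $N$, this function lies in every minimal prime of $\fm C$, so it vanishes at $y$. Its value at $y$ is $\lambda_\Psi(\bar f)$, and the claim follows.

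The linear form $\lambda_\Psi$ does not depend on $y$. It therefore kills the sum of the ideals of the $\cK_y$, which is the ideal of $\cK_0$. So, if $f\in\mathscr B$ vanishes on $\cK_0$, then $\Psi(\delta(f))\in\fm$ for every $\Psi$. This says that $\delta(f)\in\fa$, as required.
\end{proof}

\subsection{}\label{subsec:b}
The arguments of~\eqref{subsec:cover} and Proposition~\ref{prop:key} apply equally to the Cartier dual $\cG^\vee$ and the quasi-isogeny $(\rho^\vee)^{-1}$. Duality exchanges sums and intersections of lattices, so the role of $H^-$ is then played by $(H^+)^\vee$.

Choose bases $\gamma_1,\ldots,\gamma_h$ of $T_p(A_{\overline F})$ and $\chi_1,\ldots,\chi_h$ of $T_p(A^\vee_{\overline F})=\Hom_{Y^+}(\cG,\mu_{p^\infty})$ such that the matrix $(\chi_j\circ\gamma_i)$ is $\epsilon$ times the identity. The same relation holds for the $\tilde\gamma_i$ and $\tilde\chi_j$ over each $Y_N^+$, and hence over each $\Lambda_N$.

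Fix a system of parameters $y_1,\ldots,y_d$ of $R$, and set $\Lambda'=R^+/(p,y_1^{d+1},\ldots,y_d^{d+1})$. Consider the images of the $\tilde\gamma_i$ in $H^-(\Lambda')$ and of the $\tilde\chi_j$ in $(H^+)^\vee(\Lambda')$. By Proposition~\ref{prop:key}, they vanish modulo $\fa$. In particular, they lie in the identity components, which are formal Lie groups over $k$. Choose coordinates on these formal groups, and let $b_1,\ldots,b_s\in\fa$ be lifts of all the coordinates of all these points. Set
\[
\fb=(b_1,\ldots,b_s,\ p,\ y_1^d,\ldots,y_d^d)\subset\fa.
\]
Over $R^+/\fb$, the $\tilde\gamma_i$ are homomorphisms into $H^-$, and the $\tilde\chi_j$ are homomorphisms out of $H^+$. By Lemma~\ref{lem:nonconstant}, Proposition~\ref{prop:periods} applies, and gives
\begin{equation}\label{eqn:conclusion}
w(\fb)<\frac1{p-1}\ \text{ for all }w,\qquad\zeta_p-1\equiv z\pmod{\fb}\ \text{ for some }z\in\overline{\fb^2}.
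\end{equation}

\begin{lemma}\label{lem:spread}
There are $c_0,\ldots,c_n\in\fb$ such that $w(\fb)=\min_{i,j}\{w(c_i),w(y_j^d)\}$ for every valuation $w$.
\end{lemma}
\begin{proof}
Let $w$ be a valuation with $w(\fb)=\min_jw(b_j)$. Let $C_0\subset C_w$ be the closure of the algebraic closure of $F_0$, with valuation ring $\co_0$ and residue field $\kappa_0$. The transcendence degree of $\kappa_0$ over $k$ is at most $n$. We first show that the reduction at $w$ of the point $[b_1:\cdots:b_s]\in\mathbb P^{s-1}(\overline F)$ is defined over $\kappa_0$.

The valuation gives a map $\Spec\co_w\to Y^+$. The pullback of $A$ is defined over $\co_0$, and so are the $\gamma_i$ and $\chi_j$. The pullback of $u$ to the residue field of $\co_w$ is defined over $\kappa_0$, since this field is algebraically closed. By finite presentation, there is a non-zero $\varpi$ in the maximal ideal of $\co_0$ such that the pullback of $u$ to $\co_w/\varpi$ makes sense and is defined over $\co_0/\varpi$. So the $\tilde\gamma_i$ and $\tilde\chi_j$ come from points of $\widetilde H(\co_0/p)$ and $\widetilde{H^\vee}(\co_0/p)$. Therefore, each $b_j$ is congruent to an element of $\co_0$ modulo $(p,y_1^{d+1},\ldots,y_d^{d+1})\co_w$. This ideal has valuation greater than $w(\fb)$, because $w(\fb)<1$ by~\eqref{eqn:conclusion}. The assertion follows.

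Let $R'\subset R^+$ be a finite extension of $R$ containing the $b_j$, and blow up the ideal of $R'$ spanned by the given generators of $\fb$. Let $V$ be the open subset of the closed fiber where the $b_j$ generate this ideal. They define a map $V\to\mathbb P^{s-1}_k$. Every point of $V$ is the center of a valuation $w$ as above, so the closure of the image has dimension at most $n$. Choose $n+1$ linear forms over $W$ whose reductions have no common zero on this closure, and let $c_0,\ldots,c_n$ be their values at $(b_1,\ldots,b_s)$. If the center of a valuation $w$ lies in $V$, then $w(\fb)=\min_iw(c_i)$. Otherwise $w(\fb)=\min_jw(y_j^d)$, again because $w(\fb)<w(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Since $\fb\subset\fa$, the second assertion follows from~\eqref{eqn:conclusion}. For the first, it is enough to show that $\overline{\fb^{2r}}\subset\fa$, for then $z^r\in\fa$.

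Suppose that $2r\geq d$. The ideal $\fb$ comes from an ideal of finite colength in a $d$-dimensional local ring $R'$ with infinite residue field. The latter ideal has a reduction $I$ with $d$ generators. By Lemma~\ref{lem:BS}, $\overline{\fb^{2r}}\subset\overline{I^d}\subset IR^+\subset\fa$.

Otherwise, $2r\geq n+2$. Let $\fe=(c_0^{1/d},\ldots,c_n^{1/d},y_1,\ldots,y_d)\subset R^+$. This is an open ideal with $n+d+1$ generators, and $w(\fb)=d\,w(\fe)$ for all $w$ by Lemma~\ref{lem:spread}. So Lemma~\ref{lem:BS} gives
\[
\overline{\fb^{2r}}\subset\overline{\fe^{(n+2)d}}\subset\fe^{(n+1)(d-1)+1}\subset(c_0,\ldots,c_n,y_1,\ldots,y_d)\subset\fa.\qedhere
\]
\end{proof}

\section{Integral canonical models}

\subsection{}\label{subsec:models}
We return to the situation of the introduction. We have $\cS_{K_p}=\varprojlim\cS_K$, where $K=K_pK^p$ and $K^p$ runs over the sufficiently small compact open subgroups of $G(\mathbb A_f^p)$. Each $\cS_K$ is smooth and separated of finite type over $\co$. The place $v$ is unramified, so a local $\co$-algebra structure on $R$ factors through $W$. We need the following facts about the construction~\cite[2.2.5 and \S3.4]{Kis}, \cite[\S3]{KMP}.
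\begin{itemize}
\item The group $G(\mathbb A_f^p)$ acts on $\cS_{K_p}$, and acts transitively on the connected components of its base change to $W[p^{-1}]$.
\item There is a Shimura datum $(G_1,X_1)$ of Hodge type, with the same adjoint datum as $(G,X)$, and a hyperspecial subgroup $K_{1,p}$, with the following property. For $K_1^p$ sufficiently small in terms of $K^p$, there is a finite \'etale cover $Z_1\to Z$ between the neutral components of $\cS_{K_1}(G_1,X_1)_W$ and $\cS_{K,W}$. On generic fibers, it is compatible with the maps to the adjoint Shimura variety.
\item The scheme $Z_1$ is finite over a moduli stack of polarized abelian schemes over $W$.
\end{itemize}

\begin{lemma}\label{lem:descent}
Let $T\to T'$ be a local homomorphism of local, flat $\co$-algebras. Suppose that it is either faithfully flat or a finite extension of normal domains. If a map $\Spec T[p^{-1}]\to\cS_K$ extends over $T'$, then it extends over $T$.
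\end{lemma}
\begin{proof}
The scheme $\Spec T'$ maps into an affine open $\Spec C\subset\cS_K$, and it surjects onto $\Spec T$. So the given map corresponds to a homomorphism $C\to T[p^{-1}]\cap T'=T$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $R$ be a test ring over $\co$ that satisfies (a) or (b) of Theorem~\ref{thm:main}. Then every map $f:\Spec R[p^{-1}]\to\Sh_{K_p}$ extends to a map $\Spec R\to\cS_{K_p}$.
\end{proposition}
\begin{proof}
After translating by an element of $G(\mathbb A_f^p)$, we can assume that $f$ lands in the neutral component. It is enough to extend the induced map to $Z$, for each sufficiently small $K^p$. Fix $\ell\neq p$, and choose $K_1^p$ whose image in $G_1(\Q_\ell)$ is torsion free. Let $R_1\subset R^+$ be the normalization of $R$ in a connected component of the pullback of $Z_1\to Z$ along $f$. It is a test ring, and the map $\Spec R_1[p^{-1}]\to Z_1$ gives a polarized abelian scheme $A$ over $R_1[p^{-1}]$.

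The monodromy of $T_\ell A$ lies in $G_1(\Q_\ell)$. Its image in the adjoint group is trivial, since $f$ maps to the whole prime-to-$p$ tower. Its image in $G_1/G_1^{\mathrm{der}}$ is also trivial: the corresponding local system comes from the zero-dimensional Shimura variety of this torus, whose prime-to-$p$ tower is unramified at $p$, and so splits over $W[p^{-1}]$. The monodromy is thus finite, and hence trivial.

By the criterion of N\'eron--Ogg--Shafarevich, the map to $Z_1$ extends over the height $1$ primes of $R_1$. By Lemma~\ref{lem:descent}, the map to $Z$ extends over the height $1$ primes of $R$. As $Z_1\to Z$ is finite \'etale, $R_1$ is \'etale over $R$ in codimension $1$. Lemma~\ref{lem:quasietale} now shows that $R_1$ also satisfies (a) or (b).

The generic fiber of $Z_1$ has dimension $n$. So Theorem~\ref{thm:abelian} applies with this $n$, and $A$ extends over $R_1$. As $R_1$ is normal, the polarization extends too, and the resulting point of the moduli stack lifts to $Z_1(R_1)$. We conclude by Lemma~\ref{lem:descent}.
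\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K^p$, and let $s\in S$ be a point of characteristic $p$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:descent}, the map to $\cS_K$ extends over $\Spec\co_{S,s}$. Since $\cS_K$ is of finite presentation, it extends over a neighborhood of $s$. Extensions are unique, because $S$ is flat over $\co$ and $\cS_K$ is separated. So they glue, and are compatible as $K^p$ varies.
\end{proof}

\section{Test schemes with $F$-rational special fiber}

\subsection{}
Recall that a Noetherian local ring of characteristic $p$ is $F$-rational if its parameter ideals are tightly closed. Such a ring is a normal domain, and its parameter ideals are contracted from every integral extension domain. The next statement is a special case of the inversion of adjunction of Ma, Schwede, Tucker, Waldron and Witaszek~\cite{MSTWW}. We include the short proof.

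\begin{lemma}\label{lem:adjunction}
Let $\varpi\in\fm$ be a divisor of $p$ such that $R/\varpi$ is Gorenstein and $F$-rational. Then $\varpi^c$ is split for every rational number $c$ with $0\leq c<1$.
\end{lemma}
\begin{proof}
The ring $R$ is Gorenstein. Complete $\varpi$ to a system of parameters $(\varpi,\underline x)$, and let $u$ generate the socle of $R/(\varpi,\underline x)$. If $\varpi^c$ is not split, then $\varpi^cu\in(\varpi,\underline x)R^+$ by Lemma~\ref{lem:gorenstein}. By Theorem~\ref{thm:bhatt}, $\varpi^c$ is not a zero divisor modulo $(\underline x)$ in the completion of $R^+$. Therefore $u$ lies in the open ideal $(\varpi^{1-c},\underline x)R^+$. The quotient of $R^+$ by a prime above $\varpi R$ is an integral extension domain of $R/\varpi$, and in it we have $u\in(\underline x)$. By $F$-rationality, $u\in(\varpi,\underline x)R$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frational}]
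The locus where the map to $\cS_K$ extends is open. So, as in the proof of Theorem~\ref{thm:main}, it is enough to verify (a) at each closed point $s$ of the special fiber. Let $R$ be the completion of the strict henselization of $\co_{S,s}$, and let $\varpi$ be a uniformizer of $\co'$. The residue field of $R$ is algebraically closed. The ring $R/\varpi$ is Gorenstein and $F$-rational, since both properties ascend along regular homomorphisms of excellent rings; see~\cite{Vel} for the second. In particular $R/\varpi$ is normal. Hence so is $R$, which is therefore a test ring. Finally, $p^{r/(p-1)}$ is a unit multiple of $\varpi^{er/(p-1)}$, and $er<p-1$. So it is split by Lemma~\ref{lem:adjunction}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $R=W[[x,y]]/(p-(xy)^{p-1})$. For $0\leq c<1$ we have $(xy)^c\notin(x,y)R^+$, by Theorem~\ref{thm:bhatt} applied to roots of $x$ and $y$. So $p^c$ is split for all $c<1/(p-1)$. On the other hand, Raynaud and Gabber constructed an abelian scheme over the punctured spectrum of $R$ that does not extend over $R$~\cite[\S6]{dJO}, \cite[\S1]{VZ}. By Zarhin's trick, we can take it to be principally polarized. The punctured spectrum is simply connected, so we obtain a map from $\Spec R[p^{-1}]$ to a Siegel tower that does not extend. Thus the exponent in (a) is optimal for $\dim R=2$.

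The best statement one could hope for is that (a) suffices with $r=1$ in every dimension. We have neither proved nor disproved this. The factor $r$ enters only through the term $\overline{\fb^2}$ in Proposition~\ref{prop:periods}.
\end{remark}

\end{document}
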